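\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\MP}{MProd}
\DeclareMathOperator{\EMP}{M_{ext}Prod}
\DeclareMathOperator{\BBox}{Box}

\title{Ample sets in Cartesian products via isometric sets of boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ample sets of Cartesian products, introduced by V.~Chepoi and M.~Maat in 2026, extend the ample (or lopsided) sets of hypercubes. The main theorem of Chepoi and Maat characterizes them by superisometricity, box-superisometricity, superconnectivity, commutativity, and ampleness of the complement.

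In this paper, we give a short, elementary, and self-contained proof of this theorem. The boxes of a Cartesian product themselves form a Cartesian product, and we show that each of the above properties of a set $S$ says that the boxes contained in $S$ form an isometric subset of it. The same criterion gives short proofs of the characterizations of ampleness by intervals and by elementary minor-subproducts. No result about binary ample sets is used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Avant-propos}
A set $S\subseteq\{0,1\}^E$ is \emph{ample} if, whenever it projects onto a whole cube $\{0,1\}^Y$, it contains a cube parallel to $\{0,1\}^Y$. These are the \emph{lopsided sets} of Lawrence \cite{La} and the \emph{extremal sets} of Bollob\'as and Radcliffe \cite{BoRa}. Bandelt, Chepoi, Dress, and Koolen \cite{BaChDrKo} characterized them by metric, recursive, and commutation properties of their projections and strong-projections; see also \cite{Mo}.

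Chepoi and Maat \cite{ChMa} carried this theory over to products $U=U_1\times\ldots\times U_m$ of arbitrary nonempty finite sets. Partitioning each factor cuts $U$ into a grid of boxes, called a \emph{minor-subproduct}. A set $S\subseteq U$ is \emph{ample} if, whenever it meets all boxes of such a grid, one can choose a representative in each block of each partition so that all tuples of representatives belong to $S$.

The main characterizations of these sets are proved in \cite[Sections 4--7]{ChMa}. That proof first reduces ampleness to extended minor-subproducts. It then shows by a case analysis that strong-projections preserve ampleness, and obtains commutativity by decomposing minor-subproducts into atoms and exchanging the atoms one at a time. The sufficiency of box-superisometricity comes last. It is deduced from an interval criterion, which rests on a recursive criterion, which in turn requires an analysis of 6-cycles in four cases.

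\subsection{Our approach}
A box of $U$ is an $m$-tuple of nonempty sets. Hence the set $\BBox(U)$ of all boxes is again a Cartesian product, with its own Hamming distance: two boxes are adjacent if they differ in exactly one side, no matter how. Every minor-subproduct and every class of parallel boxes is a convex subset of this one product. We can therefore replace the family of all strong-projections of $S$ by the single set $\BBox(S)$ of boxes contained in $S$, and ask whether it is isometric.

If it is, then copies of two halves of a minor-subproduct are joined by a geodesic, and one edge of this geodesic is a copy of the whole (Lemma~\ref{lem:merge}). If it is not, then a minimal obstruction consists of two \emph{parallel} boxes with no box of $S$ between them (Lemma~\ref{lem:gap}). Inside the box that they span, such a pair violates each of the properties under consideration. In the proof of the main theorem, these two lemmas replace all the steps listed above, apart from one argument about restrictions.

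The closest earlier use of all faces at once is in the binary case. By \cite{BaChDrKo2}, a subset of a hypercube is ample exactly when its cube complex is $\ell_1$-isometric, and exactly when its faces satisfy a signed-circuit axiom (see also \cite{La}). The merging step in Lemma~\ref{lem:merge} is an analogue of that axiom. Galleries of parallel cubes and of parallel boxes appear in \cite{ChChMoWa} and \cite{ChMa}.

\subsection{Our results}
All terms are defined in Section~\ref{sec:prelim}. The equivalence of (1)--(6) below is the main theorem \cite[Theorem 2]{ChMa}. Conditions (7) and (8) come from \cite[Theorem 1]{ChMa} and are obtained along the way. Condition (9) appears to be new.

\begin{theorem}\label{thm:main}
The following properties of a set $S\subseteq U$ are equivalent:
\begin{enumerate}
\item $S$ is ample;
\item $S$ is superisometric;
\item $S$ is box-superisometric;
\item $S$ is superconnected;
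\item $S$ is commutative;
\item $S^*=U\setminus S$ is ample;
\item $S$ is $\MP^*(U)$-ample;
\item $S$ is $\EMP(U)$-ample;
\item $\BBox(S)$ is an isometric subset of $\BBox(U)$.
\end{enumerate}
\end{theorem}

The second characterization of Chepoi and Maat \cite[Theorems 3 and 10]{ChMa} is no longer needed for the first one. We derive it afterwards by the same method.

\begin{theorem}\label{thm:second}
If $|U|>1$, then the following properties of a set $S\subseteq U$ are equivalent:
\begin{enumerate}
\item $S$ is ample;
\item $S$ is isometric, and $S^e$ and $S_e$ are ample for at least one elementary $e$;
\item $S$ is weakly isometric, and $S^e$ and $S_e$ are ample for at least one elementary $e$;
\item $S$ is connected, and $S^e$ is ample for all elementary $e$;
\item for any $u,v\in S$, the set $S\cap[u,v]$ is ample in the hypercube $[u,v]$.
\end{enumerate}
\end{theorem}

We keep several ingredients of \cite{ChMa}. The first half of Lemma~\ref{lem:restrict} is their argument for \cite[Theorem 8, (2)$\Rightarrow$(3)]{ChMa}. Its second half uses their idea of rerouting a path through a strong-projection \cite[Theorem 9]{ChMa}. As they do, we deduce ampleness of $S^*$ from commutativity, treat projections by complementation, and obtain Theorem~\ref{thm:second}(4) from superconnectivity.

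\subsection{Organization}
Section~\ref{sec:prelim} contains the definitions, and Section~\ref{sec:lemmas} the three lemmas on which the proof rests. Theorems~\ref{thm:main} and~\ref{thm:second} are proved in Section~\ref{sec:main}. Section~\ref{sec:conclusion} gives one more application of condition (9).

\section{Preliminaries}\label{sec:prelim}

\subsection{Cartesian products and their boxes}
Let $U=U_1\times\ldots\times U_m$ with all $U_i$ finite and nonempty, and let $X=\{1,\ldots,m\}$. For $u,v\in U$ put
\[
D(u,v)=\{i\in X: u_i\ne v_i\},\qquad d(u,v)=|D(u,v)|,\qquad [u,v]=\prod_{i\in X}\{u_i,v_i\}.
\]
Two tuples are \emph{adjacent} if their distance $d$ is $1$. A \emph{geodesic} from $u$ to $v$ is a path of length $d(u,v)$. It changes each coordinate of $D(u,v)$ once and stays in the \emph{interval} $[u,v]$. A set $S\subseteq U$, possibly empty, is \emph{connected} (\emph{isometric}) if any two of its elements are joined by a path (a geodesic) inside $S$. It is \emph{weakly isometric} if any two of its elements at distance $2$ have a common neighbor in $S$.

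We write $u[i\to a]$ for the tuple $u$ with its $i$th coordinate replaced by $a$. The tuples $u[i\to v_i]$ with $i\in D(u,v)$ are the \emph{steps from $u$ towards $v$}. By induction on the distance, $S$ is isometric if and only if for all distinct $u,v\in S$ it contains a step from $u$ towards $v$.

A \emph{box} is a set $B=B_1\times\ldots\times B_m$ with nonempty \emph{sides} $B_i\subseteq U_i$. Let $\BBox(S)$ be the set of boxes contained in $S$. Identifying a box with the tuple of its sides, we have
\[
\BBox(U)=\prod_{i\in X}\bigl(2^{U_i}\setminus\{\varnothing\}\bigr).
\]
Thus all the above notions apply to boxes. For instance, $[A,B]$ consists of the boxes $C$ with $C_i\in\{A_i,B_i\}$ for all $i$. We abbreviate $A[i\to\{a\}]$ to $A[i\to a]$. The \emph{span} of $A$ and $B$ is the box $\prod_i(A_i\cup B_i)$. If $A$ and $B$ are adjacent, then their span is $A\cup B$.

\begin{definition}[Parallel boxes]
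Boxes $A,B$ are \emph{parallel} if $|A_i|=|B_i|=1$ for all $i\in D(A,B)$. A geodesic of $\BBox(U)$ between them consists of boxes parallel to both, and is called a \emph{geodesic gallery}. A set $S$ is \emph{box-superisometric} if any two parallel boxes of $\BBox(S)$ are joined by a geodesic gallery in $\BBox(S)$.
\end{definition}

\subsection{Minor-subproducts and ample sets}
The next definitions are those of \cite{ChMa}, with each contracted block named by the block itself.

\begin{definition}[Minor-subproducts]
A \emph{minor-subproduct}, or briefly a \emph{minor}, of a box $V$ is a product $M=\alpha_1\times\ldots\times\alpha_m\subseteq\BBox(U)$, where $\alpha_i$ is a partition of $V_i$. Its \emph{support} is the set of $i$ for which $\alpha_i$ has a non-singleton block. A minor is \emph{extended} if each $\alpha_i$ has at most one non-singleton block. It is \emph{elementary} if it has exactly one such block $e$ in total and $|e|=2$; we then denote it by $e$. The sets of all minors and of all extended minors of $V$ are $\MP(V)$ and $\EMP(V)$. Finally, $\MP^*(U)$ is the set of minors of all boxes of $U$.
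\end{definition}

\begin{definition}[Projections and strong-projections]
For $S\subseteq U$ and a minor $M$, let
\[
S_M=\{B\in M: B\cap S\neq\varnothing\}\qquad\text{and}\qquad S^M=M\cap\BBox(S).
\]
The set $S$ is \emph{superisometric} (\emph{superconnected}) if $S^M$ is isometric (connected) for each $M\in\MP(U)$.
\end{definition}

\begin{definition}[Ample sets]
A minor $M=\alpha_1\times\ldots\times\alpha_m$ of $V$ is \emph{shattered} by $S$ if $S_M=M$. A \emph{copy} of $M$ is a box $W\subseteq V$ such that each $W_i$ has exactly one element in every block of $\alpha_i$; in particular, $W$ meets every member of $M$. Given a set $\mathcal M$ of minors, $S$ is \emph{$\mathcal M$-ample} if it contains a copy of every $M\in\mathcal M$ that it shatters. It is \emph{ample} if it is $\MP(U)$-ample.
\end{definition}

\subsection{Commutativity}
Let $M,M'\in\MP(U)$ have disjoint supports, and let $I$ be the support of $M$. Their join $M\vee M'$ has the partitions of $M$ in the coordinates of $I$ and those of $M'$ in the others. The two iterated projections are
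\begin{align*}
(S^M)_{M'}&=\{V\in M\vee M': \text{some member of $M$ inside $V$ is contained in $S$}\},\\
(S_{M'})^M&=\{V\in M\vee M': \text{every member of $M'$ inside $V$ meets $S$}\},
\end{align*}
and $S$ is \emph{commutative} if they coincide for all such $M,M'$.

For a box $V$ and $I\subseteq X$, let $M(V,I)$ be the minor of $V$ that splits $V_i$ into singletons for $i\in I$ and keeps $V_i$ as one block for $i\notin I$. It is extended, and its copies are the members of $M(V,X\setminus I)$. As in the binary case \cite{BaChDrKo,Mo}, commutativity is an exchange of two quantifiers:

\begin{lemma}\label{lem:comm}
A set $S$ is commutative if and only if it contains a copy of every minor $M(V,I)$ that it shatters. Moreover, $S$ is commutative if and only if $S^*$ is.
\end{lemma}

\begin{proof}
Let $M,M',I$ be as above and $V\in M\vee M'$. The members of $M'$ inside $V$ form $M(V,I)$, and the members of $M$ inside $V$ are the copies of $M(V,I)$. Every pair $(V,I)$ occurs, up to coordinates with $|V_i|=1$, which do not affect $M(V,I)$: make $V_i$ a block of $M$ for $i\in I$ and a block of $M'$ for $i\notin I$, and let all other blocks be singletons. This proves the first assertion. Its condition says that, for all $V$ and $I$, either $S^*$ contains a member of $M(V,I)$ or $S$ contains a member of $M(V,X\setminus I)$. This is symmetric in $S$ and $S^*$.
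\end{proof}

\section{Copies, gaps, and restrictions}\label{sec:lemmas}

In this section we prove the three lemmas behind Theorem~\ref{thm:main}. The first one constructs copies.

\begin{lemma}\label{lem:merge}
If $\BBox(S)$ is isometric, then $S$ is $\MP^*(U)$-ample.
\end{lemma}

\begin{proof}
Let $S$ shatter $M=\alpha_1\times\ldots\times\alpha_m\in\MP^*(U)$. We use induction on $|M|$. If $|M|=1$, any point of $S$ in the unique member of $M$ is a copy. Otherwise, divide the blocks of some $\alpha_i$ into two nonempty families. This divides $M$ into two smaller shattered minors, which have copies $A,B\subseteq S$. A geodesic from $A$ to $B$ in $\BBox(S)$ has two consecutive boxes $C,C'$ with $C_i=A_i$ and $C'_i=B_i$. The box $C\cup C'\subseteq S$ has $i$th side $A_i\cup B_i$, and for $j\ne i$ its $j$th side is $A_j$ or $B_j$. Hence it is a copy of $M$.
\end{proof}

The second lemma describes the obstruction to isometricity of $\BBox(S)$.

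\begin{definition}[Gaps]
A \emph{gap} of $S$ is a pair of parallel boxes $A,B$ such that $d(A,B)\ge2$ and $[A,B]\cap\BBox(S)=\{A,B\}$.
\end{definition}

\begin{example}
The 6-cycle $S=\{0,1\}^3\setminus\{000,111\}$ is isometric, but $\BBox(S)$ is not: the opposite edges $\{001,101\}$ and $\{010,110\}$ form a gap.
\end{example}

\begin{lemma}\label{lem:gap}
$\BBox(S)$ is isometric if and only if $S$ has no gap.
\end{lemma}

\begin{proof}
A gap clearly violates isometricity. Conversely, call an ordered pair $(A,B)$ of distinct boxes of $\BBox(S)$ \emph{stuck} if no step from $A$ towards $B$ is contained in $S$. If $\BBox(S)$ is not isometric, then a stuck pair exists. Choose one with $d(A,B)$ minimum and, subject to this, with $|A|+|B|$ minimum. Then $d(A,B)\geq 2$, since otherwise $B$ is a step. If $S$ contained a box $C\in[A,B]\setminus\{A,B\}$, then $(A,C)$ would be a stuck pair at smaller distance. So $[A,B]\cap\BBox(S)=\{A,B\}$, and consequently $(B,A)$ is stuck too.

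For each $i\in D(A,B)$ we have $A[i\to B_i]\not\subseteq S$, so there is $b_i\in B_i$ with $A[i\to b_i]\not\subseteq S$. Necessarily $b_i\notin A_i$. Replacing all these sides $B_i$ by $\{b_i\}$ gives a box $B'\subseteq B$ such that $(A,B')$ is stuck and $d(A,B')=d(A,B)$. By minimality $B'=B$, that is, $|B_i|=1$ for all $i\in D(A,B)$. The same argument for $(B,A)$ gives $|A_i|=1$ for these $i$. Thus $A,B$ is a gap.
\end{proof}

The third lemma lets us pass from $U$ to the span of a gap.

\begin{lemma}\label{lem:restrict}
Let $V$ be a box of $U$.
\begin{enumerate}
\item If $S$ is $\EMP(U)$-ample, then $S\cap V$ is $\EMP(V)$-ample.
\item If $S$ is superconnected in $U$, then $S\cap V$ is superconnected in $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Deleting elements one at a time, we may assume that $V=U[i\to U_i\setminus\{x\}]$. Let $M=\alpha_1\times\ldots\times\alpha_m\in\MP(V)$. We put $x$ back in two ways: $N\in\MP(U)$ is obtained by adding to $\alpha_i$ the new block $\{x\}$, and $N'\in\MP(U)$ by adding $x$ to a largest block of $\alpha_i$. If $M$ is extended, then so are $N$ and $N'$.

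To (1): Let $M$ be extended and shattered by $S$. Then $N'$ is shattered, so it has a copy $W\subseteq S$. If $x\notin W_i$, then $W$ is a copy of $M$. If $x\in W_i$, then $W$ meets all members of $N\setminus M$. Hence $N$ is shattered and has a copy in $S$. Removing $x$ from the $i$th side of that copy leaves a copy of $M$.

To (2): Any two members of $S^M$ are joined by a path in $S^N$. It suffices to connect $A$ and $B$ in $S^M$ whenever this path leaves $M$ at $A$ and returns at $B$. The only neighbor of $A$ in $N\setminus M$ is $A[i\to x]$, so $A[i\to x]\subseteq S$; likewise $B[i\to x]\subseteq S$. Removing $x$ from the $i$th side is a graph isomorphism $N'\to M$ that maps $S^{N'}$ into $S^M$. The preimage of $A$ is $A$ or $A\cup A[i\to x]$, so it lies in $S^{N'}$, and so does the preimage of $B$. A path between these preimages in $S^{N'}$ is mapped to the required path.
\end{proof}

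\section{Main characterizations of ampleness}\label{sec:main}

\subsection{Ampleness and isometric sets of boxes}
We now assemble the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first establish the cycle (9)$\Rightarrow$(7)$\Rightarrow$(1)$\Rightarrow$(8)$\Rightarrow$(5)$\Rightarrow$(9). The implication (9)$\Rightarrow$(7) is Lemma~\ref{lem:merge}, and (7)$\Rightarrow$(1)$\Rightarrow$(8) hold by definition. Since the minors $M(V,I)$ are extended, (8)$\Rightarrow$(5) follows from Lemmas~\ref{lem:restrict}(1) and~\ref{lem:comm}.

For (5)$\Rightarrow$(9), suppose that (9) fails. By Lemma~\ref{lem:gap}, $S$ has a gap $A,B$. Let $V$ be its span, pick $k\in D(A,B)$, and put
\begin{equation}\label{eq:I}
I=(X\setminus D(A,B))\cup\{k\}.
\end{equation}
A member of $M(V,I)$ meets $A$ if its $k$th side is $A_k$, and meets $B$ otherwise. So $S$ shatters $M(V,I)$. But a copy of $M(V,I)$ is the union of two adjacent members of $[A,B]$, and therefore is not contained in $S$. By Lemma~\ref{lem:comm}, (5) fails.

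Next we show (9)$\Rightarrow$(2)$\Rightarrow$(4)$\Rightarrow$(9). A minor $M$ contains the interval between any two of its members, and $S^M=M\cap\BBox(S)$. This gives (9)$\Rightarrow$(2), and (2)$\Rightarrow$(4) is clear. If $A,B$ is a gap with span $V$, then $M=[A,B]$ is a minor of $V$ and $(S\cap V)^M=\{A,B\}$ is disconnected. So (4)$\Rightarrow$(9) follows from Lemmas~\ref{lem:gap} and~\ref{lem:restrict}(2).

Condition (3) is a special case of (9), and it excludes gaps. Hence (3)$\Leftrightarrow$(9) by Lemma~\ref{lem:gap}. Finally, (1)$\Leftrightarrow$(6) follows from (1)$\Leftrightarrow$(5) and the second assertion of Lemma~\ref{lem:comm}.
\end{proof}

\subsection{Ampleness, intervals, and elementary minor-subproducts}
We begin with some consequences of Theorem~\ref{thm:main}. Write $U=U_1\times U'$. For nonempty $P\subseteq U_1$, we call $S(P)=\{y\in U': P\times\{y\}\subseteq S\}$ a \emph{section} of $S$, and we write $S(c)$ for $S(\{c\})$.

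\begin{corollary}\label{cor:closure}
Let $S\subseteq U$ be ample.
\begin{enumerate}
\item The set $S$ is isometric. The sets $S\cap V\subseteq V$, $S(P)\subseteq U'$, and $S^M,S_M\subseteq M$ are ample for all boxes $V$, all nonempty $P\subseteq U_1$, and all $M\in\MP(U)$.
\item If $C,C'$ are adjacent parallel boxes and $S$ meets each edge between $C$ and $C'$, then $C\subseteq S$ or $C'\subseteq S$.
\end{enumerate}
\end{corollary}

\begin{proof}
To (1): Superisometricity for the minor with only singleton blocks says that $S$ is isometric. Ampleness of $S\cap V$ is Theorem~\ref{thm:main}(7). A gap $A,B$ of $S(P)$ would give the gap $P\times A,P\times B$ of $S$. A minor $L$ of the product $M$ groups together blocks of the partitions of $M$. Taking the union of each group yields $L'\in\MP(U)$ and a graph isomorphism
\begin{equation}\label{eq:compose}
(S^M)^L\cong S^{L'},
\end{equation}
valid for any set $S$. Hence $S^M$ is superconnected, and so ample. Then $S_M=M\setminus(S^*)^M$ is ample as well.

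To (2): These edges form a minor of the box $C\cup C'$ whose only copies are $C$ and $C'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
By Corollary~\ref{cor:closure}(1), condition (1) implies all the others, and (2)$\Rightarrow$(3) is clear. It remains to deduce (1) from each of (4), (5), and (3).

\smallskip
(4)$\Rightarrow$(1). If a minor of $U$ has a non-singleton block, choose a pair $e$ in this block. The minor then equals $L'$ for a minor $L$ of the elementary minor $e$. By \eqref{eq:compose} and the ampleness of $S^e$, the set $S^{L'}$ is connected. As $S$ itself is connected, it is superconnected.

\smallskip
(5)$\Rightarrow$(1). Condition (5) passes to intersections with boxes. By induction on $|U|$, we may therefore assume that $S\cap V$ is ample for all boxes $V\ne U$. Suppose that $S$ has a gap $A,B$. Its span must be $U$. If all factors have size at most $2$, then $U=[u,v]$ for suitable $u\in A$ and $v\in B$, contrary to (5). So $|U_i|\ge3$ for some $i$, and then $i\notin D(A,B)$. With $I$ as in \eqref{eq:I}, we have $i\in I$, and $M(U,I)$ is shattered by $S$ but has no copy in $S$.

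Fix $x\in U_i$. The minors $M(U[i\to x],I)$ and $M(U[i\to U_i\setminus\{x\}],I)$ are shattered, so by induction they have copies $C\subseteq S$ and $C'\subseteq S$, respectively. Choose these with $d(C,C')$ minimum. For each $y\in U_i\setminus\{x\}$, the boxes $C$ and $C'[i\to y]$ lie in $S$ and in the box $U[i\to\{x,y\}]\neq U$. Hence $S$ contains a step from $C$ towards $C'[i\to y]$. A step in a coordinate $j\ne i$ would be a copy of the first minor that is closer to $C'$. So the step is $C[i\to y]$. As this holds for all $y$, the set $S$ contains the copy $C[i\to U_i]$ of $M(U,I)$, a contradiction.

\smallskip
(3)$\Rightarrow$(1). If $m=1$, all sets are ample. So let $m\geq 2$ and, say, $e=\{a,b\}\subseteq U_1$. By Theorem~\ref{thm:main}, condition (3) passes to $S^*$. Indeed, $(S^*)^e$ and $(S^*)_e$ are the complements of $S_e$ and $S^e$, and weak isometricity says that no square meets $S$ in exactly two opposite vertices. Condition (3) also passes to $S\cap(U_1\times C)$ for each box $C$ of $U'$. By induction on $|U'|$, we may assume that this set is ample whenever $C\ne U'$. Corollary~\ref{cor:closure}(2) then gives, for all boxes $C\subsetneq U'$ and distinct $c,c'\in U_1$,
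\begin{equation}\label{eq:either}
C\subseteq S(c)\cup S(c')\quad\Longrightarrow\quad C\subseteq S(c)\ \text{ or }\ C\subseteq S(c').
\end{equation}

\begin{claim}\label{claim:sections}
Every section $S(P)$ is ample.
\end{claim}

If $|P\cap e|\ne1$, then $S(P)$ is a section of the ample set $S^e$. Otherwise, say $P=R\cup\{a\}$ with $R\cap e=\varnothing$, and put $T=S(P)$ and $T'=S(R\cup\{b\})$. Then $T\cap T'$ is a section of $S^e$ and $T\cup T'$ is a section of $S_e$, so both are ample. Suppose that $T$ has a gap $A,B$. Take a step $C\subseteq T\cup T'$ from $A$ towards $B$. The box $A\cup C$ is disjoint from $B$, so by \eqref{eq:either} it lies in $S(a)$ or in $S(b)$. It also lies in $S(r)$ for all $r\in R$, and hence in $T$ or in $T'$. Since $C\not\subseteq T$, we get $A\subseteq T'$. Symmetrically $B\subseteq T'$. Thus $A,B$ is a gap of $T\cap T'$. This contradiction proves the claim.

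Now suppose that $S$ has a gap. By Claim~\ref{claim:sections}, its boxes have different first sides. So they are $\{c\}\times A$ and $\{c'\}\times B$, where $c\ne c'$ and $A,B$ are distinct parallel boxes of $U'$. The set $S(c)\cap S(c')$ is ample by the claim. So is $S(c)\cup S(c')=U'\setminus S^*(\{c,c'\})$, by the claim applied to $S^*$.

If $d(A,B)\ge2$, take a step $C\subseteq S(c)\cup S(c')$ from $A$ towards $B$. By \eqref{eq:either}, $S$ contains $\{c\}\times C$ or $\{c'\}\times C$. If $d(A,B)=1$, then by weak isometricity $S(c)\cap S(c')$ meets every edge between $A$ and $B$. By Corollary~\ref{cor:closure}(2), $S$ contains $\{c'\}\times A$ or $\{c\}\times B$. In both cases $S$ contains a third box of the interval between the boxes of the gap, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have not revisited the results of \cite{ChMa} on push downs and prism complexes, but Theorem~\ref{thm:main}(9) is useful there too. The decomposition theorem of \cite{ChMa} depends on the fact that, for ample $S$ and $a\in U_i$, the \emph{extended sector} $S^+=\{u\in S: u[i\to a]\in S\}$ and the \emph{neighborhood} $\{u\in S^+: u_i\ne a\}$ are ample. This can now be checked directly.

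A box $B$ lies in $S^+$ exactly when $\widehat B=B[i\to B_i\cup\{a\}]$ lies in $S$. Let $A,B\in\BBox(S^+)$ be distinct. If $\widehat A=\widehat B$, then $A$ and $B$ are adjacent. Otherwise $S$ contains a step $\widehat A[j\to\widehat B_j]$, and then $S^+$ contains the step $A[j\to B_j]$. So $\BBox(S^+)$ is isometric and $S^+$ is ample. The neighborhood is empty or is the intersection of $S^+$ with a box, so it is ample as well.

\end{document}
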